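\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title{Sharp stability for maximal sections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every section of the cube is dominated in volume by a coordinate-block
section, and the ratio of the two volumes controls the distance between
them. We prove this in every dimension and codimension, for affine
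sections, with an absolute constant and a remainder of optimal order.
The result strengthens the recent theorem of Vu Khac Ky on maximal
sections and answers two of the questions posed with it. The stability
constant for $k$-dimensional sections of the $n$-cube is
$O((n/k)^{3/2})$. When $k\ge3$ and $n/k$ exceeds an absolute constant,
we find its exact value and the second largest local maximum of the volume.
\end{abstract}
\noindent\textit{2020 Mathematics Subject Classification.} 52A40, 52A38; 60E15.\\
\textit{Key words.} Cube sections, stability, Brascamp--Lieb inequality,
tight frames, local maxima.
\tableofcontents

\section{Introduction}

What does a section of the cube look like when its volume is large?
Vu Khac Ky~\cite{Ky} has proved that the largest sections are products
of diagonals of coordinate blocks whose sizes differ by at most one.
A nearly maximal section need not be very close to these, because
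unequal blocks cost little volume when the blocks are long. We separate
the two sources of loss. We compare an arbitrary section with a
nearby product of diagonals, which may be unbalanced. What remains is
then a comparison between products of integers.

Let $Q_n=[-1/2,1/2]^n$, and write $n=qk+r$ with $0\le r<k\le n$. For
$H$ in the Grassmannian $G_{n,k}$ and $y\in H^\perp$, put
\[
 V(H,y)=|Q_n\cap(H+y)|_k,\qquad V(H)=V(H,0).
\]
A \emph{block subspace} $B$ is spanned by vectors
$b_a=m_a^{-1/2}\sum_{i\in I_a}\pm e_i$, where $I_1,\dots,I_k$ partition
the coordinates and $m_a=|I_a|\ge1$. Thus $V(B)=\prod_a\sqrt{m_a}$. Among
block subspaces this product is largest exactly on the family
$\mathcal B_{n,k}$ of \emph{balanced} ones, for which every $m_a$ is
$q$ or $q+1$. Its value there is $W_{n,k}=q^{(k-r)/2}(q+1)^{r/2}$.
We write $P_H$ for the orthogonal projection onto $H$, and
$\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.
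Unless stated otherwise, $\kappa$ and $C$ are positive absolute
constants that may change from line to line.

\begin{theorem}[Comparison with a nearby block section]\label{thm:main}
Let $n\ge k\ge1$ and $H\in G_{n,k}$. There is a block subspace $B$, with
all block sizes in $[n/(5k),5n/k]$, such that for every $y\in H^\perp$,
\[
 V(H,y)\le V(B)\exp\left\{-\kappa\left(\|P_H-P_B\|_2^2
   +\frac{\|P_H-P_B\|_1}{\sqrt q}+\frac{|y|}{q}\right)\right\}.
\]
\end{theorem}

This contains the main theorem of~\cite{Ky}, namely that
$V(H)\le W_{n,k}$ with equality only on $\mathcal B_{n,k}$.

Each term in the exponent has the correct order. For $q\ge2$, take a
balanced subspace, multiply the first coordinate by $1-t$, where
$0<t\le1$, and translate by $te_1/2$. The logarithm of the volume
drops by an amount of order $t/q$, the projection moves by order
$t/\sqrt q$, and $|y|$ is of order $t$. Small $t$ shows that the
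exponent one in the last two terms is optimal. At $t=1$ we have
$e_1\perp H$, so all three terms are at least of order $1/q$ for every
admissible $B$. None of them can be multiplied by an unbounded function
of $q$.

Put $\Delta(H)=\log(W_{n,k}/V(H))$. For $n>k$, let $C_{n,k}$ be the
least constant such that
\[
 \min_{B\in\mathcal B_{n,k}}\|P_H-P_B\|_2\le C_{n,k}\,\Delta(H)
 \qquad(H\in G_{n,k}).
\]
For $k\ge3$, let $p$ be the largest size that occurs at least twice in
a balanced partition. Thus $p=q+1$ if $r\ge2$, and $p=q$ otherwise.
In the next two statements $q_1$ is an absolute constant.

\begin{theorem}[The stability constant]\label{thm:constant}
For all $n>k\ge1$ and $H\in G_{n,k}$,
\[
 \min_{B\in\mathcal B_{n,k}}\|P_H-P_B\|_1\le Cq^{3/2}\Delta(H).
\]
In particular $C_{n,k}\le Cq^{3/2}$. If $k\ge3$ and $q\ge q_1$, then
\[
 C_{n,k}=\frac{4}{\sqrt{p+1}\,\log\bigl(p^2/(p^2-1)\bigr)}.
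\]
\end{theorem}

\begin{theorem}[The second largest local maximum]\label{thm:local}
Every local maximizer $H$ of $V$ on $G_{n,k}$ with
$\Delta(H)\le\kappa/q$ is a block subspace. If $k\ge3$ and $q\ge q_1$,
the largest volume of a local maximizer outside $\mathcal B_{n,k}$ is
$W_{n,k}\sqrt{1-p^{-2}}$.
\end{theorem}

\subsection{The stability problem}

Ball~\cite{Ball86,Ball89} found the maximal volume when $n\le2k$ and
when $k$ divides $n$. Ivanov and Tsiutsiurupa~\cite{IT} treated $k=2$,
and the remaining cases were settled in~\cite{Ky}. For hyperplanes,
stability estimates independent of the dimension are due to Melbourne
and Roberto~\cite{MR} and to Chasapis, Nayar, and Tkocz~\cite{CNT}.
Tang and Tkocz~\cite{TTstab} recently obtained such estimates in all
codimensions for Vaaler's lower bound~\cite{Vaaler}, and proposed the
corresponding problem for Ball's upper bounds.

The closest result is~\cite[Corollary~6.2]{Ky}, which shows that
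$C_{n,k}$ is finite. Its proof uses compactness of $G_{n,k}$ and gives
no bound in terms of $n$ and $k$. Question~1 of that paper asks whether
$C_{n,k}=O(q^{3/2})$. Theorem~\ref{thm:constant} gives this bound for
the larger trace norm. Question~2 asks for the last assertion of
Theorem~\ref{thm:local} when $k$ divides $n$ and $q$ is large in terms
of $k$. We need no divisibility, and our threshold is independent of
$k$. The stability estimates for projection densities
in~\cite[Section~7]{Ky} acquire the same dependence on the dimensions.

\subsection{Outline of the proof}

We first obtain the quadratic term of Theorem~\ref{thm:main}. For
large $q$, Section~\ref{sec:large} assigns the coordinates fractionally
to $k$ orthogonal axes and rounds the assignment at random. For bounded
$q$, Section~\ref{sec:bounded} maximizes the logarithmic volume ratio plus a
small multiple of the distance to the extremizers. This resembles the
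selection principle of Cicalese and Leonardi~\cite{CL}. A change of
one or two rows alters the trace distance by a bounded amount in every
dimension, so the row variations of~\cite{Ky} remain available with
small errors. The quotient $q=1$ needs a separate inequality,
Lemma~\ref{lem:codim}.

Section~\ref{sec:linear} adds the linear terms. If the coordinates in
a block differ, their average avoids an end of its range and loses
entropy to first order. We collect these losses by appending the block
averages to the frame. A version of this argument on the boundary of
the section gives Theorem~\ref{thm:local}.

From~\cite{Ky} we use the angular estimates in
Theorem~\ref{thm:angular}, the scalar inequality in
Proposition~\ref{prop:scalar}, and the local maximality of block
subspaces. The scalar inequality is verified there by computer, and we
need it only for $q=2,3,4$. We do not compute $\kappa$, $C$, or $q_1$.

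\section{Frames and the angular defect}\label{sec:frames}

Write $H$ as the range of an $n\times k$ matrix $A$ with $A^\T A=I_k$.
Its rows are $v_i=\sqrt{c_i}\,u_i$ with $|u_i|=1$, where $u_i$ is
arbitrary if $c_i=0$. Put $P=AA^\T$ and $s_{ij}=(u_i\cdot u_j)^2$.
The Brunn--Minkowski inequality gives $V(H,y)\le V(H)$.
If $\theta_1,\dots,\theta_k$ are the principal angles between $H$ and
$B\in G_{n,k}$, their sines are the singular values of $P_{B^\perp}A$. We set
\[
 S(H,B)=\sum_a\sin\theta_a=\tfrac12\|P_H-P_B\|_1,\qquad
 \tau(H,B)=\sum_a\sin^2\theta_a=\tfrac12\|P_H-P_B\|_2^2.
\]

Let $h$ denote differential entropy. Suppose that $\xi$ is uniform on a convex
body in $\R^k$ and that $M=\sum_sw_sw_s^\T$ is invertible, with all
$w_s\ne0$. After a linear change of variables, the entropy form of the
geometric Brascamp--Lieb inequality~\cite{CC} reads
\begin{equation}\label{eq:BL}
 2h(\xi)+\log\det M\le\sum_s\gamma_s\{2h(w_s\cdot\xi)-\log\gamma_s\},
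 \qquad\gamma_s=w_s^\T M^{-1}w_s .
\end{equation}
The deficit and the angular defect of $H$ are
\[
 \delta=-\frac12\sum_ic_i\log c_i-\log V(H),\qquad
 \mathcal E=\sum_{i,j}c_ic_js_{ij}(1-s_{ij}).
\]
Applying \eqref{eq:BL} to the nonzero rows shows that $\delta\ge0$.
In the next statement these quantities correspond to weights $c_i$ and
widths $c_i^{-1/2}$.

\begin{theorem}[{\cite[Theorems 3.2 and 7.4]{Ky}}]\label{thm:angular}
Let $\sum_ia_iu_iu_i^\T=I_k$, with $a_i>0$ and $|u_i|=1$, and let $K$ be
the intersection of centered slabs with normals $u_i$ and widths
$\omega_i$. Put $\delta=\sum_ia_i\log\omega_i-\log|K|$ and
$\mathcal E=\sum_{i,j}a_ia_js_{ij}(1-s_{ij})$. Then
$\mathcal E\le19.4\,\delta$, and
\[
 \delta\ge\sum_{i<j}a_ia_js_{ij}\,\mathcal L(a_i,a_j,s_{ij}),\qquad
 \mathcal L(a,a',s)=\frac{\sqrt{3/5}\,(1-s)}
 {(16-s)\{\frac29+\frac2{3e}(2-a-a')\}}.
\]
In some orthonormal basis of $\R^k$, the coordinates $u_{ij}$ of the
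$u_i$ satisfy $\sum_ia_i(1-\sum_ju_{ij}^4)\le6\mathcal E$.
\end{theorem}

Integrality enters through the following fact. If $x_i\in[0,1]$ and
$\sum_ix_i$ has fractional part $t$, then
\begin{equation}\label{eq:fraction}
 t(1-t)\le\sum_ix_i(1-x_i).
\end{equation}
The right side is the variance of a sum of independent Bernoulli
variables. The left side is the least variance of an integer variable
with the same mean.

\subsection{A remainder in the codimension bound}

The next lemma combines Barthe's transport~\cite{Barthe} and the
Gaussian coupling of~\cite[Lemma~2.1]{Ky} with a peakedness argument of
the kind introduced by Kanter~\cite{Kanter}. For hyperplanes, a proof
of Ball's bound without Fourier analysis was given in~\cite{TTsimple}.

\begin{lemma}\label{lem:codim}
If every $c_i\ge1/3$, then
$V(H)\le2^{(n-k)/2}\exp(-\mathcal E/256)$.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\varphi_k$ be the standard Gaussian densities on $\R$
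and $\R^k$, and let $\Psi(t)=\int_0^t\varphi$, applied to vectors
coordinatewise. On $K=\{x:Ax\in\operatorname{int}Q_n\}$ define
$b(x)=\Psi^{-1}(Ax)$ and $F=A^\T b$. The derivative
$DF=\sum_iv_iv_i^\T/\varphi(b_i)$ is positive definite, so $F$ is
injective. Put $P^\perp=I-P$. Since $|F|^2=|b|^2-|P^\perp b|^2$,
the Cauchy--Binet formula gives
\[
 f:=\varphi_k(F)\,e^{-|P^\perp b|^2/2}\det DF
   =\sum_{|I|=k}(\det A_I)^2\prod_{i\notin I}\phi(v_i\cdot x),
 \qquad\phi=\sqrt{2\pi}\,\varphi\circ\Psi^{-1}.
\]
The squared minors sum to one. The function $\phi$ is even and concave
on $[-1/2,1/2]$, with integral $1/\sqrt2$. Under any even log-concave
probability density on $K$, the variable $v_i\cdot x$ has an even
unimodal density on that interval. By Chebyshev's integral inequality,
$\phi(v_i\cdot x)$ then has mean at least $1/\sqrt2$. Inserting the
factors one at a time, we obtain
$Z:=\int_Kf\ge2^{-(n-k)/2}V(H)$.

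Let $x$ have density $f/Z$. The relative entropy of $F(x)$ with respect
to $\varphi_k$ is $-\log Z-\frac12\E|P^\perp b|^2$. By Talagrand's
inequality~\cite{Talagrand}, it is at least $\frac12\E|F-\xi|^2$ for
some coupling with a standard Gaussian vector $\xi$. Hence
\[
 -\log Z\ge\tfrac12\E|b-A\xi|^2\ge\pi\,\E|P^\perp\Psi(A\xi)|^2 .
\]
The second step holds because $\Psi$ is $(2\pi)^{-1/2}$-Lipschitz and
$P^\perp\Psi(b)=P^\perp Ax=0$.

Put $\Omega_{ij}=P_{ij}/\sqrt{(1+c_i)(1+c_j)}$. The formula for Gaussian
quadrant probabilities gives
$\E\,\Psi(v_i\cdot\xi)\Psi(v_j\cdot\xi)=(2\pi)^{-1}\arcsin\Omega_{ij}$.
The Taylor coefficients of $\arcsin$ are nonnegative, and all entrywise
powers of $\Omega$ are positive semidefinite. We may therefore keep only the
cubic term. With $g_i=c_i(1+c_i)^{-3/2}$ and $\sum_jP_{ij}^2=c_i$, it gives
\[
 -\log Z\ge\frac1{12}\sum_{i,j}P^\perp_{ij}\Omega_{ij}^3
 =\frac1{12}\sum_{i,j}P_{ij}^2\Bigl(\frac{g_i^2+g_j^2}2-s_{ij}g_ig_j\Bigr)
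 \ge\frac{\min_ig_i^2}{12}\,\mathcal E .
\]
Finally, $g_i^2\ge3/64$ when $1/3\le c_i\le1$.
\end{proof}

\section{Rounding a frame with large quotient}\label{sec:large}

From now on $\lambda=n/k$, so that $q\le\lambda<2q$.

\begin{proposition}\label{prop:large}
There is an absolute $q_0$ with the following property. If $q\ge q_0$ and
$H\in G_{n,k}$, some block subspace $B$ with block sizes in
$[\lambda/5,5\lambda]$ satisfies $\log(V(B)/V(H))\ge\kappa\,\tau(H,B)$.
\end{proposition}
\begin{proof}
\emph{A fractional partition.}
Use the basis of Theorem~\ref{thm:angular}, and put $x_{ia}=u_{ia}^2$ and
$\ell_a=\sum_ix_{ia}$. Then $\sum_ax_{ia}=1$, $\sum_ic_ix_{ia}=1$, and
$\sum_a\ell_a=n$. Define
\[
 E_a=\sum_ic_ix_{ia}(1-x_{ia})+\sum_ix_{ia}(\sqrt{c_i}-\ell_a^{-1/2})^2 .
\]
Summed over $a$, the first terms contribute at most $120\delta$. The
second term is the squared Hellinger distance between the probability
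vectors $(c_ix_{ia})_i$ and $(x_{ia}/\ell_a)_i$. It is at most their
relative entropy, $\log\ell_a+\sum_ic_ix_{ia}\log c_i$. Therefore
\begin{equation}\label{eq:fractional}
 2\log V(H)\le\sum_a(\log\ell_a-E_a/60).
\end{equation}

\emph{Correcting extreme sizes.}
Let $J_0=\{a:\ell_a\notin[\lambda/4,4\lambda]\}$ and
$\Lambda=\sum_{a\in J_0}(1+\ell_a/\lambda)$. If $J_0$ is empty, put
$J=\emptyset$. Otherwise we enlarge $J_0$ to a set $J$ with
$|J|\le2\Lambda$ on which the mean $\mu$ of the $\ell_a$ lies in
$[\lambda/2,3\lambda]$.

If the mean on $J_0$ is below $\lambda/2$, add indices in decreasing
order of $\ell_a$ until it reaches $\lambda/2$. The added values have
mean at least $\lambda$, so at most $|J_0|$ are needed. Each is at most
$4\lambda$, so the final mean is below $3\lambda$. If the mean on $J_0$
exceeds $3\lambda$, add indices in increasing order until it is at most
$3\lambda$. The added values have mean at most $\lambda$, so before the
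last step the set has fewer than $\sum_{J_0}\ell_a/(2\lambda)$ elements.
The last step at most halves the mean.

For $a\in J_0$ we have $\ell_a/\mu\notin(1/2,4/3)$. Outside that interval
$t-1-\log t\ge\kappa(1+t)$. Thus
\begin{equation}\label{eq:average}
 \sum_{a\in J}\log\frac\mu{\ell_a}
 =\sum_{a\in J}\Bigl(\frac{\ell_a}\mu-1-\log\frac{\ell_a}\mu\Bigr)
 \ge\kappa|J|.
\end{equation}
Replace the columns of $(x_{ia})$ indexed by $J$ by their average.
The new matrix $(x'_{ia})$ has row sums one and column sums
$\ell'_a\in[\lambda/4,4\lambda]$.

\emph{Rounding.}
The nonnegative matrices with row sums one and column sums in
$[\lfloor\ell_a'\rfloor,\lceil\ell_a'\rceil]$ form a polytope with
integer vertices, by total unimodularity~\cite{HK}. Hence there is a random
partition with $\PP(i\in I_a)=x'_{ia}$ and
$m_a\in\{\lfloor\ell'_a\rfloor,\lceil\ell'_a\rceil\}$. For large
$\lambda$ these sizes lie in $[\lambda/5,5\lambda]$. Give $i\in I_a$ the
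sign of $u_{ia}$, arbitrary if $u_{ia}=0$, and let $B$ be the resulting
block subspace.

Always $\Var m_a\le1$. For $a\notin J$, inequality \eqref{eq:fraction}
and the bound $\ell_a^{-1}\le2c_i+2(\sqrt{c_i}-\ell_a^{-1/2})^2$ give
$\Var m_a\le2\ell_aE_a\le8\lambda E_a$. By Taylor's formula,
$\E\log m_a\ge\log\ell_a'-13\lambda^{-2}\Var m_a$. Combining this with
\eqref{eq:fractional} and \eqref{eq:average}, we get
\begin{equation}\label{eq:rounded}
 2\,\E\log\frac{V(B)}{V(H)}\ge
 \Bigl(\frac1{60}-\frac{104}\lambda\Bigr)\sum_{a\notin J}E_a
 +\Bigl(\kappa-\frac{13}{\lambda^2}\Bigr)|J| .
\end{equation}
The number $\tau(H,B)$ is the sum of the squared distances from the
columns of $A$ to $B$. Each term is at most one. For $a\notin J$,
compare the $a$th column with $\sqrt{m_a/\ell_a}\,b_a$. The expected
squared distance is
\[
 \sum_i\bigl\{(1-x_{ia})c_ix_{ia}
    +x_{ia}(\sqrt{c_ix_{ia}}-\ell_a^{-1/2})^2\bigr\}\le3E_a,
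\]
since $(1-\sqrt x)^2\le1-x$ on $[0,1]$. Thus
$\E\,\tau(H,B)\le3\sum_{a\notin J}E_a+|J|$. For large $\lambda$,
comparison with \eqref{eq:rounded} proves the assertion in expectation,
and hence for some $B$.
\end{proof}

\section{The volume comparison at a penalized maximizer}\label{sec:bounded}

In this section $q\ge1$ is fixed, and $C$ may depend on $q$ but on
nothing else.

\begin{proposition}\label{prop:bounded}
If $\lfloor n/k\rfloor=q$, then for every $H\in G_{n,k}$ there is
$B\in\mathcal B_{n,k}$ with $\|P_H-P_B\|_1\le C\Delta(H)$.
\end{proposition}

We extend both sides to all $0\le k\le n$, with $V=1$ when $k=0$. Put
\[
 \Delta_q(H)=\frac k2\log q+\frac{n-qk}2\log(1+1/q)-\log V(H).
\]
This equals $\Delta(H)$ when $\lfloor n/k\rfloor=q$. In general,
\begin{equation}\label{eq:psi}
 \Delta_q(H)=\delta-\frac12\sum_i\psi(c_i),\qquad
 \psi(c)=-c\log(qc)-(1-qc)\log(1+1/q).
\end{equation}
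The function $\psi$ is concave and vanishes at $1/(q+1)$ and $1/q$.
Next let
\[
 D(H)=\min_B\{\|P_H-P_B\|_1+z(B)\}.
\]
Here $B\subset\R^n$ is spanned by any number, possibly zero, of signed
diagonals of disjoint blocks of size $q$ or $q+1$, and $z(B)$ counts
the coordinates in no block. We will prove that, for some
$\eps=\eps(q)>0$,
\begin{equation}\label{eq:goal}
 \Delta_q(H)\ge\eps D(H)\quad\text{for all $n$, $k$, and $H$}.
\end{equation}
This implies the proposition. Indeed, suppose that $n=qk+r$ and that the
minimizing $B$ has $k'$ blocks, $r'$ of them of size $q+1$. Taking traces
gives $|k-k'|\le D(H)$, and $r'-r=q(k-k')-z(B)$. Discard the surplus
blocks of each size and form the missing ones from the free
coordinates. This reaches $\mathcal B_{n,k}$ in at most $CD(H)$ steps,
each of which changes the projection by one in trace norm.

Suppose that \eqref{eq:goal} fails for a small $\eps$ and some $k=k_0$.
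The function $\eps D-\Delta_q$ is continuous on each Grassmannian.
Since $D\le k+n$ and $V\le n^{k/2}$, it tends to $-\infty$ as
$n\to\infty$ with $k\le k_0$. For the rest of the section, let $H$
maximize it over all $n$ and all $k\le k_0$. Then
$\Delta_q(H)<\eps D(H)$, which forces $k\ge1$, and every competitor
$H'$ satisfies
\begin{equation}\label{eq:max}
 \Delta_q(H)-\Delta_q(H')\le\eps\,|D(H)-D(H')| .
\end{equation}
Lemmas~\ref{lem:DE} and~\ref{lem:ED} below give $D(H)\le C\Delta_q(H)$.
This is a contradiction for small $\eps$. All smallness conditions on
$\eps$ will depend only on $q$.

\subsection{Row variations with a penalty}

If $A'$ is an $n\times k$ matrix of rank $k$ with range $H'$, then
\begin{equation}\label{eq:change}
 V(H')=\sqrt{\det A'^\T A'}\;|\{x:A'x\in Q_n\}|,\qquad
 |D(H)-D(H')|\le2\|A-A'\|_1 .
\end{equation}
The inequality follows from $S(H,H')=\|(I-P_{H'})(A-A')\|_1$. Appending
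or removing a zero row changes $D$ by at most $q+1$, since we may
discard the block that contains it.

\emph{One row.}
Duplicating row $i$ multiplies $V$ by $\sqrt{1+c_i}$. If $c_i<1$,
deleting it multiplies $V$ by at least $\sqrt{1-c_i}$. Both operations
change $D$ by at most $C$. Thus \eqref{eq:max} gives
\begin{equation}\label{eq:window}
 \frac1{q+1}-C\eps\le c_i\le\frac1q+C\eps .
\end{equation}
Group the rows into classes of parallel vectors. The \emph{weight} of
a class is the sum of its $c_i$. It is at most one, so each class has
at most $q+1$ rows.

Take two rows $v,w$, of squared lengths $c,d$. After changing a
coordinate sign, their angle $\theta$ lies in $[0,\pi/2]$. Put
$u=\sin\theta$. Replacing $v$ by $w$ does not shrink the slab body, and
gives $\det A'^\T A'=1+d-c-cdu^2$. By \eqref{eq:max}, \eqref{eq:change},
and symmetry, $|c-d|\le cdu^2+C\eps|v-w|$. Since
$|v-w|\le C(|c-d|+u)$, we obtain
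\begin{equation}\label{eq:lengths}
 |c-d|\le cdu^2+C\eps u,\qquad |v-w|\le Cu.
\end{equation}
In particular, the rows in a class have equal length.

\emph{Two rows.}
Suppose now that $v,w$ lie in distinct classes, of sizes $m,l$. Write
\begin{equation}\label{eq:parameters}
 \bar c=\frac{c+d}2,\quad g=\sqrt{cd},\quad
 L=\bar c+g\cos\theta-g^2u^2,\quad R=\frac1q\Bigl(1+\frac1q\Bigr)^{q-(m+l)/2}.
\end{equation}
Let $F\subset H$ be the subspace on which the two coordinates vanish.
It has dimension $k-2$ and lies in a copy of $\R^{n-m-l}$. Viewed there,
it satisfies $|D(F)-D(H)|\le C$, so \eqref{eq:max} gives
$V(F)\le e^{C\eps}RV(H)$. No parallel fiber is larger than the central
one. For a uniform point of $Q_n\cap H$, the two coordinates therefore
have joint density at most $e^{C\eps}R/(gu)$.

As in~\cite[Lemma~5.1]{Ky}, replace both rows by $(v+w)/(2(1-t))$, where
$0\le t\le1/2$. The new constraint removes two corners of total area
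$t^2$ from the coordinate square $[-1/2,1/2]^2$. With
$w_\pm=(v\pm w)/\sqrt2$, the new matrix satisfies
\[
 A'^\T A'=I-w_-w_-^\T+\{(1-t)^{-2}-1\}w_+w_+^\T,\qquad
 \|A-A'\|_1\le C(u+t).
\]
Computing the determinant and using \eqref{eq:max} gives
\begin{equation}\label{eq:strip}
 \bigl[1-\bar c+g\cos\theta+L\{(1-t)^{-2}-1\}\bigr]
 \Bigl(1-\frac{e^{C\eps}Rt^2}{gu}\Bigr)_+^2\le e^{C\eps(u+t)} .
\end{equation}
The error on the right vanishes with $u$ and $t$, and this keeps the
classes apart. Indeed, if $u\le1/2$, then $L\ge g\ge1/C$ and
$\bar c-g\cos\theta=|v-w|^2/2\le Cu^2$. For $t=\beta u$ and a small fixed
$\beta=\beta(q)$, the left side is at least $1+g\beta u-Cu^2$. The right
side is at most $1+C\eps u$. Hence, for small $\eps$,
\begin{equation}\label{eq:separated}
 \sin\theta\ge1/C\quad\text{for any two distinct classes}.
\end{equation}

\subsection{Distance and deficit in terms of the angular defect}

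Let there be $N$ classes, with weights $a_\alpha$, and put
$w_{\alpha\beta}=a_\alpha a_\beta s_{\alpha\beta}$. Merging each class into
one weighted direction changes neither $\delta$ nor $\mathcal E$.
The frame identity gives
\begin{equation}\label{eq:degree}
 \sum_\alpha a_\alpha=k,\qquad
 \sum_{\beta\ne\alpha}w_{\alpha\beta}=a_\alpha(1-a_\alpha).
\end{equation}

\begin{lemma}\label{lem:DE}
$D(H)\le C\mathcal E$.
\end{lemma}
\begin{proof}
By \eqref{eq:window}, \eqref{eq:degree}, and \eqref{eq:separated},
\[
 N-k=\sum_\alpha(1-a_\alpha)\le C\sum_{\alpha<\beta}w_{\alpha\beta}\le C\mathcal E .
\]
The signed diagonals of the classes span a space in which $H$ has
codimension $N-k$. A class with fewer than $q$ rows has
$1-a_\alpha\ge1/(2q)$, so there are at most $2q(N-k)$ such classes.
The diagonals of the others span a space admissible in the definition
of $D$. It gives $D(H)\le(1+2q^2)(N-k)$.
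\end{proof}

Put $\chi_m(c)=\psi(c)/\{2c(1-mc)\}$, extended continuously at
$c=1/q$ when $m=q$. For three quotients we need the following statement
about real numbers.

\begin{proposition}[{\cite[Proposition 5.2]{Ky}}]\label{prop:scalar}
Let $q\in\{2,3,4\}$, $1\le m,l\le q$, $c,d\in[1/(q+1),1/q]$, and
$0<\theta<\pi/2$. Put $u=\sin\theta$ and $s=\cos^2\theta$, and use
\eqref{eq:parameters}. If
\begin{equation}\label{eq:hypotheses}
 mlcd\,s\le(1-mc)(1-ld),\qquad
 \frac{L^2}{2R\{1-Lgu/(2R)\}^2}\le\tan\frac\theta2+\frac{g^2u^3}8,
\end{equation}
then $\mathcal L(mc,ld,s)\ge\chi_m(c)+\chi_l(d)+1/4000$.
\end{proposition}

The conclusion also holds at $\theta=\pi/2$. There $L\le1/4$ and
$L,g\le R$, so the left side of the second hypothesis is at most $1/2$.
Both hypotheses thus hold for interior $c,d$ and $\theta$ close to
$\pi/2$, and we may pass to the limit.

\begin{lemma}\label{lem:ED}
$\mathcal E\le C\Delta_q(H)$.
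\end{lemma}
\begin{proof}
For $q=1$ this follows from Lemma~\ref{lem:codim} and \eqref{eq:window}.

For $q\ge5$ we adapt the packing argument of~\cite[Lemma~4.1]{Ky}.
By \eqref{eq:lengths} and \eqref{eq:separated}, any two rows with $c\ge d$
satisfy $c-d\le cu^2$, that is, $(v\cdot w)^2\le d^2$. Thus
$x_{ij}=P_{ij}^2/c_i^2$ lies in $[0,1]$, and $\sum_jx_{ij}=1/c_i$. Since
$2/(c_ic_j)\le c_i^{-2}+c_j^{-2}$, inequality \eqref{eq:fraction} gives
\[
 \mathcal E=k-\sum_{i,j}\frac{P_{ij}^4}{c_ic_j}
 \ge\sum_ic_i^2\sum_jx_{ij}(1-x_{ij})
 \ge\sum_i\bigl[(1-qc_i)((q+1)c_i-1)\bigr]_+ .
\]
We have $-\psi''\le q+1$ between the zeros of $\psi$, and $\psi\le0$
elsewhere. So $2q\,\psi(c_i)$ is at most the $i$th term of the last sum.
By \eqref{eq:psi} and Theorem~\ref{thm:angular},
$\Delta_q(H)\ge(1/19.4-1/20)\mathcal E$.

Let $q\in\{2,3,4\}$. We claim that, for small $\eps$, any two distinct
nonorthogonal classes satisfy
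\begin{equation}\label{eq:margin}
 \mathcal L(mc,ld,s)\ge\chi_m(c)+\chi_l(d)+1/8000 .
\end{equation}
Both classes have weight below one by \eqref{eq:degree}. The Gram
matrix of the merged frame is a projection, and a $2\times2$ minor of
its complement gives the first inequality in \eqref{eq:hypotheses}.
Suppose that \eqref{eq:margin} fails along a sequence $\eps\to0$.
Pass to a subsequence on which $m,l$ are constant and $c,d,\theta$
converge. The limits satisfy $c,d\in[1/(q+1),1/q]$ and, by
\eqref{eq:separated}, $\theta>0$.

If $m=q+1$, then $\chi_m(c)\le0$ along the sequence, $mc\to1$, and
$\theta\to\pi/2$. In the limit replace $(m,c)$ by $(q,1/q)$. This
preserves $\mathcal L$, and $\chi_q(1/q)\ge0$. Do the same if $l=q+1$.
Whenever the limiting angle is $\pi/2$, we now contradict the remark
after Proposition~\ref{prop:scalar}.

It remains to consider $m,l\le q$ and a limiting angle below $\pi/2$.
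The limits satisfy \eqref{eq:lengths} and \eqref{eq:strip} with $\eps=0$.
Since $0<L\le1$ and $g\le R$, we may take $t=Lgu/(2R)$. Then
$Rt^2/(gu)=Lt/2$ and $(1-Lt/2)^{-2}\le1+Lt/(1-t)$. Hence
\[
 \frac{Lt}{(1-t)^2}\le\bar c-g\cos\theta
 =g(1-\cos\theta)+\frac{(c-d)^2}{4(\bar c+g)}
 \le g(1-\cos\theta)+\frac{g^3u^4}8 .
\]
Division by $gu$ gives the second inequality in \eqref{eq:hypotheses}.
This contradicts Proposition~\ref{prop:scalar} and proves the claim.

A class of weight one has size $q$ or $q+1$ by \eqref{eq:window}, so
$\psi$ vanishes on its rows. By \eqref{eq:degree},
$\frac12\sum_i\psi(c_i)$ is therefore the sum of
$w_{\alpha\beta}\{\chi_m(c)+\chi_l(d)\}$ over the pairs $\alpha<\beta$ with
$w_{\alpha\beta}>0$. Theorem~\ref{thm:angular} for the merged frame,
together with \eqref{eq:psi} and \eqref{eq:margin}, gives
$\Delta_q(H)\ge\frac1{8000}\sum_{\alpha<\beta}w_{\alpha\beta}\ge\mathcal E/16000$.
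\end{proof}

This proves \eqref{eq:goal} and Proposition~\ref{prop:bounded}.

\section{Block averages and the linear terms}\label{sec:linear}

Constants are again absolute. Fix a block subspace $B$ with sizes in
$[\lambda/5,5\lambda]$. We may assume that its signs are positive. For
$x\in\R^n$ and $i\in I_a$, define
\[
 Y_a=\frac1{m_a}\sum_{j\in I_a}x_j,\qquad Z_i=x_i-Y_a,\qquad
 \rho_a=\frac1{2m_a}\sum_{j\in I_a}|Z_j| .
\]
Thus $Z=P_{B^\perp}x$. The mean absolute deviation of nonnegative
numbers is at most twice their mean. Applying this to $1/2\pm x_i$ gives
\begin{equation}\label{eq:layer}
 |Y_a|+\rho_a\le1/2\quad\text{on }Q_n .
\end{equation}

Suppose that $0<V(H,y)\le V(B)$, and let $X$ be uniform on
$Q_n\cap(H+y)$. We evaluate these functions at $X$ unless another
argument is shown. Put
\[
 \tau=\tau(H,B),\qquad G=\log\frac{V(B)}{V(H,y)}+\tau,\qquad
 \sigma_a=\frac1{2m_a}\sum_{i\in I_a}\|Z_i\|_{L^2}\le\frac12 .
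\]
A nonzero log-concave real variable $\zeta$ satisfies
$\PP(|\zeta|\le t\|\zeta\|_{L^2})\le Ct$~\cite{CW}. If
$\rho_a\le\eta\sigma_a$, the indices with
$|Z_i|\le2\eta\|Z_i\|_{L^2}$ carry at least half of the sum defining
$\sigma_a$. By Markov's inequality, we can fix an absolute
$\eta\in(0,1/2]$ such that
\begin{equation}\label{eq:smallball}
 \PP(\rho_a\le\eta\sigma_a)\le1/12\quad\text{whenever }\sigma_a>0 .
\end{equation}

\begin{proposition}\label{prop:linear}
In this setting,
\[
 \sum_a\sigma_a\le CG,\qquad |y|\le C\lambda G,\qquad
 S(H,B)\le\lfloor5G\rfloor+C\sqrt\lambda\sum_a\sigma_a .
\]
\end{proposition}
\begin{proof}
We use the following estimate twice. If $\Gamma_a\ge0$,
$\sum_a\Gamma_a=k-j$ with $j\ge0$, and $\sum_a(1-\Gamma_a)_+\le t$, then
\begin{equation}\label{eq:loads}
 \sum_a\Gamma_a\log\frac{m_a}{\Gamma_a}\le2\log V(B)-j\log\lambda+5t .
\end{equation}
Indeed, $-\sum\Gamma_a\log\Gamma_a\le j\le t$, and
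$\sum(\Gamma_a-1)\log(m_a/\lambda)\le2t\log5$.

\emph{Entropy of the averages.}
Put $w_a=A^\T b_a$. Then $|w_a|\le1$, $\sum_a(1-|w_a|^2)=\tau$, and
$|w_a|^2\le\sum_{i\in I_a}c_i$ by Cauchy--Schwarz. Apply \eqref{eq:BL}
to $\xi=A^\T X$ and all the nonzero vectors $v_i$ and $w_a$.
The matrix $M=I+A^\T P_BA$ has eigenvalues $2-\sin^2\theta_a$, so
$\log\det M\ge k\log2-\tau$ and $M^{-1}\succeq I/2$.

Let $\gamma'_a=w_a^\T M^{-1}w_a$ and
$\Gamma_a=\gamma_a'+\sum_{i\in I_a}v_i^\T M^{-1}v_i$. Then
$\Gamma_a\ge|w_a|^2$ and $\sum_a\Gamma_a=k$. Also $h(v_i\cdot\xi)\le0$
and $h(w_a\cdot\xi)=h(Y_a)+\frac12\log m_a$. The log-sum inequality
within each block gives
\[
 2\log V(H,y)+k\log2-\tau\le
 \sum_a\Gamma_a\log\frac{2m_a}{\Gamma_a}+2\sum_{w_a\ne0}\gamma_a'h(Y_a).
\]
Call $a$ good if $|w_a|^2\ge1/2$. At most $2\tau$ indices are not good,
and good indices have $\gamma'_a\ge1/4$. Since $h(Y_a)\le0$,
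estimate \eqref{eq:loads} yields
\begin{equation}\label{eq:entropy}
 -\sum_{a\text{ good}}h(Y_a)\le12G .
\end{equation}

\emph{The ends of the interval.}
Let $a$ be good, and suppose that $t=\eta\sigma_a>0$. Note that $t\le1/4$. Let $f$ be
the density of $Y_a$, and let $f_0$ be the density of the measure
$\PP(Y_a\in\cdot\,,\rho_a\le t)$. The function $f_0$ is log-concave.
By \eqref{eq:layer}, it equals $f$ on the two intervals of length $t$
at the ends of $[-1/2,1/2]$. If it exceeded $1/2$ somewhere in each, it
would exceed $1/2$ on $[-1/4,1/4]$, contrary to \eqref{eq:smallball}.
So $f\le1/2$ on one of them, and
\[
 -h(Y_a)=\int_{-1/2}^{1/2}(f\log f-f+1)\ge t/7 .
\]
Together with \eqref{eq:entropy} and the bound $\sigma_a\le1/2$ for the
other indices, this proves the first assertion.

\emph{Displacement.}
Pinsker's inequality gives $(\E Y_a)^2\le-h(Y_a)$ for good $a$. Hence
$|P_B\E X|^2=\sum_am_a(\E Y_a)^2\le C\lambda G$. Since
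$y=P_{H^\perp}\E X$,
\[
 |y|\le|\E Z|+\sqrt\tau\,|P_B\E X|
 \le10\lambda\sum_a\sigma_a+C\sqrt\lambda\,G\le C\lambda G .
\]

\emph{Direction.}
Let $\Sigma$ be the covariance of $X$, and put $\kappa_0=e^{-7}/(2\pi)$.
Let $E\subset H$ be spanned by the eigenvectors of $\Sigma|_H$ with
eigenvalue below $\kappa_0\lambda$. Put $j=\dim E$ and
$H'=H\cap E^\perp$. The Gaussian entropy bound on $E$, together with
the bound $V(H')$ on the fibers, gives
\[
 2\log V(H,y)\le j\log(2\pi e\kappa_0\lambda)+2\log V(H').
\]
Now take $\Gamma_a=\sum_{i\in I_a}|P_{H'}e_i|^2\ge|P_{H'}b_a|^2$. These
numbers satisfy the hypotheses of \eqref{eq:loads} with $t=\tau+j$.
Nonnegativity of the deficit of $H'$ and the log-sum inequality give
$2\log V(H')\le\sum_a\Gamma_a\log(m_a/\Gamma_a)$. Consequently
$2\log V(H,y)\le2\log V(B)+5\tau-j$, and so $j\le5G$. On $H'$ the
covariance is at least $\kappa_0\lambda$. Therefore
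\[
 S(H,B)\le j+\|P_{B^\perp}P_{H'}\|_1
 \le j+\frac{\|P_{B^\perp}\Sigma^{1/2}\|_1}{\sqrt{\kappa_0\lambda}} .
\]
The trace norm is at most the sum of the row lengths. Here that sum is
$\sum_i\sqrt{\Var Z_i}\le10\lambda\sum_a\sigma_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Proposition~\ref{prop:large} for $q\ge q_0$ and
Proposition~\ref{prop:bounded} for the finitely many smaller quotients.
In both cases we get a block subspace $B$ with sizes in
$[\lambda/5,5\lambda]$ and $\tau(H,B)\le C\log(V(B)/V(H))$. We may
assume that $V(H,y)>0$. Since $V(H,y)\le V(H)$, it follows that
$G\le C\log(V(B)/V(H,y))$. Proposition~\ref{prop:linear} gives
$\tau+S(H,B)/\sqrt\lambda+|y|/\lambda\le CG$, which is the theorem.
\end{proof}

\section{Consequences and further questions}

\subsection{The stability constant}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
For block subspaces we use the transfers of~\cite[Section~7.5]{Ky}. Move
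one coordinate from a largest block, of size $b$, to a smallest block,
of size $a\le b-2$. The Hilbert--Schmidt distance moved and the gain in
$\log V$ are
\[
 \sqrt{\frac{2(a+b)}{(a+1)b}}\qquad\text{and}\qquad
 \frac12\log\frac{(a+1)(b-1)}{ab}.
\]
The first decreases with $b$ and the second increases. Their ratio is
thus at most $K_{a+1}$, where
\[
 K_j=\frac4{\sqrt{j+1}\,\log(j^2/(j^2-1))}\le4j^{3/2}.
\]
Expanding the logarithm in powers of $j^{-2}$ shows that $K_j$ increases
and that $K_j\sim4j^{3/2}$. We always have $a\le q$, and $a=q$ forces
$r\ge2$. Hence $a+1\le p$ when $k\ge3$. Each transfer changes the
projection by a matrix of rank at most two, and successive transfers
end in $\mathcal B_{n,k}$.

For a general $H$, take $B$ from Theorem~\ref{thm:main}. Then
$\|P_H-P_B\|_1\le C\sqrt q\,\{\Delta(H)-\Delta(B)\}$, and the transfers from
$B$ have total length at most $\sqrt2K_{q+1}\Delta(B)$ in trace norm. This
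proves the first assertion. For $k\ge3$ and large $q$, the same argument gives
\[
 \min_{B'\in\mathcal B_{n,k}}\|P_H-P_{B'}\|_2
 \le C\sqrt q\,\{\Delta(H)-\Delta(B)\}+K_p\Delta(B)\le K_p\Delta(H).
\]

For the reverse inequality, form $B_*$ from a balanced subspace by
changing two blocks of size $p$ to sizes $p-1$ and $p+1$. Then
$V(B_*)=W_{n,k}\sqrt{1-p^{-2}}$. We must show that no balanced $B'$ has
$\|P_{B_*}-P_{B'}\|_2^2<4/(p+1)$. Making all signs positive does not
increase this distance. Each pair of coordinates that is together in
exactly one of the two partitions contributes at least $2/(q+2)^2$.
For such a $B'$ there would be at most $2q+7$ such pairs.

Neither partition refines the other, so each has a block that is split
by the other. A split block accounts for at least $q-2$ pairs, and for
at least $2(q-3)$ unless it loses a single coordinate. For $q\ge16$,
exactly one block of each partition is therefore split, and it loses
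one coordinate. The common refinement has only one singleton, so the
partitions differ by one transfer. To reach a balanced partition, this
transfer must go from size $p+1$ to size $p-1$. Its squared length is
$4/(p+1)$, a contradiction.
\end{proof}

\subsection{Local maxima}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $H$ be a local maximizer for which $q\Delta(H)$ is small. Take $B$ from
Theorem~\ref{thm:main}, and use the notation of Section~\ref{sec:linear}
with $y=0$. Since $G\le C\Delta(H)$, we may assume that $\lambda G$ is
below any given absolute constant.

Let $\|x\|=2\max_i|x_i|$ and $\Theta=X/\|X\|$. Then $\Theta$ is
independent of $\|X\|$, and $\PP(\|X\|\le u)=u^k$ for $0\le u\le1$. If $i,j$
lie in different blocks, neither of $e_i\pm e_j$ is orthogonal to $H$,
since that would give $\tau\ge1/(5\lambda)$. So the maximum defining
$\|\Theta\|$ is almost surely attained in a single block, whose index we
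call $a^*$. For a linear map $T$ and small $t$, polar coordinates give
\[
 \frac{V((I+tT)H)}{V(H)}
 =\{1+t\tr(P_HT)+O(t^2)\}\,\E\|\Theta+tT\Theta\|^{-k}.
\]
First let $T$ be the coordinate projection onto $I_a$. The derivative at
zero exists by dominated convergence, and it must vanish (compare the
first-order conditions in~\cite{IT}). Thus
\begin{equation}\label{eq:cone}
 k\,\PP(a^*=a)=\sum_{i\in I_a}c_i\ge1-\tau\ge1/2 .
\end{equation}
Next let $T=-P_{B^\perp}$ and $0<t<1$. Averaging over blocks does not
increase the norm, so $\|\Theta+tT\Theta\|\le1$. By \eqref{eq:layer},
almost surely $\|\Theta+tT\Theta\|\le1-2t\rho_{a^*}(\Theta)$ for all
small $t$. Fatou's lemma and local maximality give
\begin{equation}\label{eq:collapse}
 2k\,\E\rho_{a^*}(\Theta)\le\tau .
\end{equation}

To bound the left side from below, fix $a$ with $\sigma_a>0$ and put
\[
 F(u)=\PP\Bigl(2\max_{i\in I_a}|X_i|\le u,\ \rho_a\le\eta\sigma_a\Bigr).
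\]
This function is log-concave, and $F(1)\le1/12$. On the event
$\rho_a\le\eta\sigma_a$ we have $|Z_i|\le C\lambda G\le1/8$ for
$i\in I_a$, and $Y_a$ has an even log-concave density there. Restricting to
$|Y_a|\le1/8$ shows that $F(1/2)\ge F(1)/4$. Hence, for $1/2\le u<1$,
\[
 (1-u^k)\,\PP\bigl(a^*=a,\ \rho_a(\Theta)\le\eta\sigma_a\bigr)
 \le F(1)-F(u)\le(1-16^{u-1})F(1).
\]
Letting $u\to1$ bounds $k$ times this probability by $(\log16)/12<1/4$.
With \eqref{eq:cone}, we obtain
$k\,\E\rho_{a^*}(\Theta)\ge\frac\eta4\sum_a\sigma_a$. So
$\sum_a\sigma_a\le C\tau$ by \eqref{eq:collapse}. Since
$\lfloor5G\rfloor=0$ and $\sqrt\tau\le S(H,B)$,
Proposition~\ref{prop:linear} gives
\[
 S(H,B)\le C\sqrt\lambda\,\tau\le C\sqrt{\lambda G}\;S(H,B).
\]
For small $\lambda G$ this forces $H=B$.

Now let $k\ge3$. Every transfer in the preceding proof gains at least
$-\frac12\log(1-p^{-2})=\Delta(B_*)$. Thus $B_*$ has the largest volume
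among unbalanced block subspaces. Every block subspace is a local
maximizer~\cite[Theorem~6.1]{Ky}. For large $q$ we have
$\Delta(B_*)<\kappa/q$, so all local maximizers of other shapes are smaller.
\end{proof}

\subsection{Open questions}

Local maximizers that are not block subspaces do exist, for example the
hyperplane orthogonal to a main diagonal when $n\ge4$~\cite{AG,Pournin}.
We do not know whether the gap $\kappa/q$ in Theorem~\ref{thm:local} can
be replaced by an absolute constant. Our argument also leaves open the exact
value of $C_{n,k}$ for $q<q_1$. Finally, one may ask whether every
rectangular box has a maximal $k$-dimensional section spanned by
diagonals of complementary faces. We have not been able to prove this.

\end{document}
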